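\documentclass[12pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\zo}{\{0,1\}}
\newcommand{\e}{\epsilon}
\newcommand{\SL}{\mathrm{SL}(2,q)}

\begin{document}

\title{Short interleaved group products}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $G=\SL$, and suppose that each of $k$ parties has one row of a $k\times t$
matrix over $G$ on its forehead. The parties must tell which of two given
elements is the product of the entries, taken column by column. Gowers and Viola
proved that for fixed $k$ this needs $\Omega(t\log|G|)$ bits of communication
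once $t$ is doubly exponential in $k$, and asked how small $t$ can be. Derksen,
Lee, and Viola showed that a single exponential is enough. We show that $t\ge k$
is enough.

We also improve the dependence of the lower bound on $k$. The previous bound was
$t\log|G|/b^k$, for $t\ge b^k$ and an unspecified constant $b$. We obtain
$\Omega(t\log|G|/(k^42^k))$ as soon as $t>\binom k2$, and $\Omega(t\log|G|/2^k)$
when $t\ge28\cdot2^k$ and $q>2k$. These results follow from mixing estimates
that hold in every quasirandom group.
\end{abstract}

\section{Introduction and our results}

Let $G$ be a non-trivial finite group with identity $e$, and let $d$ be the
least dimension of a non-trivial irreducible complex representation of $G$. We
are interested in groups for which $d$ is large, the \emph{quasirandom} groups
of \cite{Gowers08}. The main example is $\SL$, where $d$ is of order
$|G|^{1/3}$. In such a group a product of random elements is often nearly
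uniform, even when the elements are far from independent. We study how much
dependence can be allowed, and how many elements are then needed.

To begin with, suppose that the elements come from two independent sources that
take turns. Gowers and Viola \cite{GV} proved that over $\SL$ two turns each are
enough. Shalev \cite{Shalev} obtained strong bounds for the other finite simple
groups, and Derksen and Viola proved the following general form.

\begin{theorem}[\cite{DV}]\label{t-DV}
Let $a$ and $b$ be independent and uniform in subsets of $G^t$ of densities
$\alpha$ and $\beta$. Then for every $g\in G$,
\[
|\Pr[a_1b_1\cdots a_tb_t=g]-1/|G||\le(\alpha\beta)^{-1/2}d^{-(t-1)}/|G|.
\]
\end{theorem}

\paragraph{Overlapping constraints.}
Here we interleave $k$ tuples and allow an arbitrary constraint on each $k-1$ of
them. We write the tuples as the rows of a matrix $x\in G^{k\times t}$. Their
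\emph{interleaved product} is
\[
\pi(x):=x_{11}\cdots x_{k1}\;x_{12}\cdots x_{k2}\;\cdots\;x_{1t}\cdots x_{kt}.
\]

\begin{notation}
We write $[k]$ for $\{1,\dots,k\}$ and $R_i$ for the set of positions in row
$i$. A function is \emph{bounded} if its values lie in $[-1,1]$. It
\emph{ignores} a set of coordinates if it does not depend on them. Averages are
uniform unless we say otherwise, and $\|f\|^2=\E|f|^2$.
\end{notation}

\begin{definition}
A \emph{cylinder function} on $G^{k\times t}$ is a product $F=f_1\cdots f_k$ in
which $f_i$ is bounded and ignores $R_i$. If the $f_i$ take values in $\zo$, the
support of $F$ is a \emph{cylinder intersection}. The \emph{discrepancy}
$\delta(k,t)$ is the maximum of
\[
\big|\,\E[F(x)\mid\pi(x)=g]-\E F(x)\,\big|
\]
over all cylinder functions $F$ and all $g\in G$.
\end{definition}

Some lower bound on $t$ is needed for the discrepancy to be small. Indeed, let
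$t=1$ and $k\ge2$, and let $f:G\to\{-1,1\}$ have mean close to zero. Then
$f(x_{11}^{-1})f(x_{21}\cdots x_{k1})$ is a cylinder function with mean close to
zero, and it equals $1$ whenever $\pi(x)=e$.

For $G=\SL$, the discrepancy was shown to be small for $t\ge b^{2^k}$ in
\cite{GV}, and for $t\ge b^k$ by Derksen, Lee, and Viola \cite{DLV}, where $b$
denotes a constant. Both proofs take two independent copies of every row, and
show that the $2^k$ interleaved products obtained by selecting one copy of each
are jointly close to uniform. These products are determined by $2kt$ group
elements, so this cannot be true unless $t$ is at least about $2^k/2k$.

Our main result shows that the discrepancy is nevertheless small already for
$t=k$. It also gives better exponents for longer products.

\begin{theorem}\label{t-main}
Let $k\ge2$.

(1) If $t\ge k$, then $\delta(k,t)\le4d^{-\gamma_k}$, where
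$\gamma_k=2^{-2^{k^2}}$.

(2) If $t>\binom k2$ and $d\ge2^{8k^2}$, then
$\delta(k,t)\le5d^{-t/(8k^32^k)}$.

(3) If $d\ge2$, then $\delta(k,t)\le|G|\,\lambda^{t/2^k}$, where
$\lambda=\min\{\sqrt{k-1}/d,\ 1-1/(4k^3)\}$.
\end{theorem}

The size of $G$ plays no role in the first two parts. Together with Bayes' rule
they give a $k$-fold analogue of Theorem \ref{t-DV}.

\begin{corollary}
For every $k\ge2$ there is $c_k>0$ with the following property. Let $t\ge k$ and
$d\ge2^{8k^2}$, and let $x$ be uniform in a cylinder intersection of density
$\alpha$ in $G^{k\times t}$. Then for every $g\in G$,
\[
|\Pr[\pi(x)=g]-1/|G||\le5\alpha^{-1}d^{-c_kt}/|G|.
\]
\end{corollary}

The earlier proofs use the Cauchy--Schwarz inequality to remove all the
functions $f_i$, so that only the group product is left. To prove part (1) we
keep $f_1$, and remove the other functions together with the condition on the
product. Stating the outcome requires a definition.

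\begin{definition}[Box average]
Let $f$ be a real function on a finite product set, and let $V$ be a set of
coordinates. For points $x,x'$ and $S\subseteq V$, let $x^S$ agree with $x'$ on
$S$ and with $x$ elsewhere. Define
\[
B_V(f):=\E_{x,x'}\prod_{S\subseteq V}f(x^S).
\]
\end{definition}

\begin{theorem}\label{t-control}
Let $k\ge1$, and let $f_1\cdots f_k$ be a cylinder function on $G^{k\times k}$.
Choose any positions $v_2\in R_2,\dots,v_k\in R_k$, and let
$V=\{v_2,\dots,v_k\}$. Then
\[
\big(\E[f_1\cdots f_k\mid\pi=e]\big)^{2^{k-1}}\le B_V(f_1)+(k-1)/d^2.
\]
\end{theorem}

It is important that this holds for every choice of $V$. By using many choices
in turn, we can replace $f_1$ with a product of functions each of which ignores
a second entire row. That reduces the number of rows by one.

\subsection{Communication complexity}

In the number-on-forehead model \cite{CFL,KN} there are $k$ parties, party $i$
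sees all of $x$ except row $i$, and the parties communicate by broadcasting
bits. Miles and Viola \cite{MV} asked how many bits are needed to tell
$\pi(x)=g$ from $\pi(x)=h$. The case $k=8$ is the one used in their construction
of leakage-resilient circuits. Since one party can announce the row that another
is missing, $O(t\log|G|)$ bits always suffice.

Given a protocol, possibly randomized, let $p_g$ be the probability that it
accepts a uniform input with $\pi(x)=g$. The strongest earlier result that we
know of is the following. It replaced $b^{2^k}$ with $b^k$ in the theorem of
\cite{GV}, as had been conjectured there.

\begin{theorem}[\cite{DLV}]\label{t-DLV}
Let $G=\SL$. For some absolute constant $b$, if $t\ge b^k$ then every $c$-bit
$k$-party protocol satisfies $|p_g-p_h|\le2^c|G|^{-t/b^k}$ for all $g,h\in G$.
\end{theorem}

We improve both the range of $t$ and the exponent.

\begin{theorem}\label{t-cc}
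Let $G=\SL$ with $q\ge4$, let $k\ge2$, and let $g,h\in G$. Every $c$-bit
$k$-party number-on-forehead protocol on $G^{k\times t}$ satisfies
\[
|p_g-p_h|\le10\cdot2^c\cdot|G|^{-t/K},
\]
where we can take

(1) $K=7k^2/\gamma_k$, if $t\ge k$;

(2) $K=800k^42^k$, if $t>\binom k2$;

(3) $K=28\cdot2^k$, if $t\ge28\cdot2^k$ and $q>2k$.
\end{theorem}

By part (1), for fixed $k$ the randomized communication complexity is
$\Theta(t\log|G|)$ for every $t\ge k$. The constant there is very poor, but part
(2) shows that the dependence on $k$ is $(2+o(1))^k$ as soon as $t$ is quadratic
in $k$. In part (3) the lower bound is of order $n/2^k$, where $n$ is the number
of bits on a forehead. To our knowledge no explicit function is known to satisfy
a bound of larger order; see \cite{BNS,CT,Raz} for bounds of this type.

We do not fully answer the question in \cite{GV} of the least $t$ for which the
problem is hard. We show that it lies between $2$ and $k$, so for three parties
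only $t=2$ is undecided. Nor do we make progress on the conjecture in \cite{GV}
that the problem is hard for more than $\log n$ parties.

\paragraph{Related ideas.}
Our proofs borrow from several sources. Replacing a function with the average of
everything that multiplies it is the basic step in the densification method of
Conlon, Fox, and Zhao \cite{CFZ}. It is also central to the degree-lowering
arguments that began with Peluse \cite{Peluse}, and Manners \cite{Manners} calls
it stashing. Our use of it in \S\ref{s-reduction} is a quantitative version of
the relative independence of coordinate $\sigma$-algebras, familiar from
hypergraph limits \cite{ES}. In \S\ref{s-quadratic} we transfer a second moment
from a sparse set to the whole space. That idea also comes from \cite{CFZ}, and
Jaber, Lovett, and Ostuni \cite{JLO} use a similar step for three parties in
quasirandom groups. The random walk in \S\ref{s-long} is the one studied in
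\cite{GV,DLV}. Those papers use flattening lemmas, whereas we bound its operator
norm.

Wang, Wu, and Yang \cite{WWY} have recently proved a three-party lower bound for
an interleaved product of ten unitary matrices. Their pattern of interleaving is
different from ours, and their argument uses grid norms and a corruption bound.

\paragraph{Organization.}
In \S\ref{s-reduction} we deduce Theorem \ref{t-main}(1) from Theorem
\ref{t-control}, which is proved in \S\ref{s-control}. Parts (2) and (3) of
Theorem \ref{t-main} are proved in \S\ref{s-quadratic} and \S\ref{s-long}.
Theorem \ref{t-cc} is derived in \S\ref{s-cc}.

\section{Reducing Theorem \ref{t-main}(1) to Theorem \ref{t-control}}
\label{s-reduction}

We start with an observation that will be used several times. Insert fixed group
elements anywhere in the word $\pi(x)$, and set the result equal to $g$. This
equation becomes $\pi(x)=e$ after we multiply each variable on the left and
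right by suitable constants. Such a change of variables permutes each coordinate
separately. Hence it preserves averages, box averages, and the property of
ignoring a set. We call this \emph{absorbing constants}.

In particular we may take $g=e$ in the definition of the discrepancy. So if
$\nu(x)$ equals $|G|$ when $\pi(x)=e$ and $0$ otherwise, then
$\delta(k,t)=\max_F|\E(\nu-1)F|$.

\begin{fact}\label{f-basic}
We have $\delta(1,t)=0$ and $\delta(k,t+1)\le\delta(k,t)\le2$. Moreover, if
$k\ge2$ and $f_i$ is bounded and ignores $R_i$, then
$|\E(\nu-1)f_2\cdots f_k|\le\delta(k-1,t)$.
\end{fact}

\begin{proof}
For $k=1$ every cylinder function is constant, and the bound $2$ is trivial. For
the other two statements fix the last column or the first row, respectively, and
absorb constants. The entries being fixed are uniform whether or not we
condition on $\pi=e$.
\end{proof}

We also need the usual box inequality \cite{BNS,CT,Raz}. It follows by applying
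the Cauchy--Schwarz inequality once for each coordinate in $V$.

\begin{lemma}\label{l-box}
Let $f$ be a real function on a finite product set, and let $V$ be a set of
coordinates. For each $v\in V$ let $f_v$ be a bounded function that ignores $v$.
Then $(\E f\prod_{v\in V}f_v)^{2^{|V|}}\le B_V(f)$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{t-main}(1) assuming Theorem \ref{t-control}]
By Fact \ref{f-basic} it is enough to show that $\delta(k,k)\le4d^{-\gamma_k}$.
We use induction on $k$, the case $k=1$ being trivial. Let $k\ge2$, and let
$f_1\cdots f_k$ attain $\delta(k,k)$. Put $Q=R_2\cup\dots\cup R_k$, and define a
function on $G^Q$ by averaging over the first row:
\[
D:=\tfrac12\,\E_{R_1}[(\nu-1)f_2\cdots f_k].
\]
Since $\E_{R_1}\nu=1$, the function $D$ is bounded. Also
$|\E Df_1|=\delta(k,k)/2$.

Let $f$ be any bounded function on $G^Q$, and let $V$ consist of one position
from each of $R_2,\dots,R_k$. Then $\E Df$ is half the difference of
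$\E\nu ff_2\cdots f_k$ and $\E ff_2\cdots f_k$. Theorem \ref{t-control} applies
to the first of these and Lemma \ref{l-box} to the second. Therefore
\begin{equation}\label{e-control}
|\E Df|^{2^{k-1}}\le B_V(f)+(k-1)/d^2.
\end{equation}

List the subsets of $Q$ that contain none of $R_2,\dots,R_k$ as
$Z_1,\dots,Z_L$, in order of non-decreasing size. Note that $L\le2^{k(k-1)}$.
For $0\le j\le L$, let $\mathcal U_j$ consist of all subsets of $Q$ other than
$Z_1,\dots,Z_j$. Let $\alpha_j$ be the maximum of $|\E DF|$, where $F$ ranges
over products of bounded functions each of which ignores some member of
$\mathcal U_j$.

\begin{claim}\label{c-step}
For $1\le j\le L$ we have $\alpha_{j-1}^{2^k}\le\alpha_j+(k-1)/d^2$.
\end{claim}

To prove the claim, write $Z=Z_j$. By our choice of order, $\mathcal U_j$
contains no subset of $Z$ and every proper superset of $Z$. Take a product that
attains $\alpha_{j-1}$ and write it as $f_ZF$, where $f_Z$ ignores $Z$ and each
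factor of $F$ ignores a member of $\mathcal U_j$. Let $\phi=\E_Z[DF]$ be the
average of $DF$ over the coordinates in $Z$. Then $\phi$ is bounded and ignores
$Z$, and
\[
\alpha_{j-1}^2=(\E f_Z\phi)^2\le\E\phi^2=\E D\phi F.
\]
As $Z$ contains no row, we can choose $V$ disjoint from $Z$. Inequality
\eqref{e-control} with $f=\phi F$ then gives
\[
\alpha_{j-1}^{2^k}-(k-1)/d^2\le
\E_{x,x'}\,\phi(x)\Big[F(x)\prod_{\emptyset\ne S\subseteq V}f(x^S)\Big].
\]

As a function of $x$, every factor inside the brackets ignores some position
outside $Z$. For the factors of $F$ this is because no member of $\mathcal U_j$
is a subset of $Z$. For $f(x^S)$ it is because $S$ is non-empty and disjoint
from $Z$. Now fix $x'$, and the coordinates of $x$ in $Z$, so that the average
does not decrease. This leaves $\phi$ unchanged. The expression in brackets
becomes a product $F'$ of bounded functions. Regarded as a function on $G^Q$,
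each of them ignores a proper superset of $Z$, and hence a member of
$\mathcal U_j$. Since $F'$ ignores $Z$,
\[
\E\phi F'=\E DFF'\le\alpha_j.
\]
This proves the claim.

It remains to look at the two ends of the sequence. We have
$\alpha_0\ge\delta(k,k)/2$, because $\emptyset\in\mathcal U_0$. Every member of
$\mathcal U_L$ contains a row, so a product that attains $\alpha_L$ can be
written as $g_2\cdots g_k$, where $g_i$ is bounded and ignores $R_i$. By Fact
\ref{f-basic} and the inductive hypothesis,
\[
\alpha_L=\tfrac12|\E(\nu-1)(f_2g_2)\cdots(f_kg_k)|
\le\tfrac12\delta(k-1,k-1)\le2d^{-\gamma_{k-1}}.
\]
If $\alpha_j\le2d^{-s}$ with $0<s\le1$, then Claim \ref{c-step} gives
$\alpha_{j-1}\le((k+1)d^{-s})^{1/2^k}\le2d^{-s/2^k}$. After $L$ steps we obtain
$\delta(k,k)\le4d^{-\gamma_{k-1}2^{-kL}}$. Finally
$\gamma_{k-1}2^{-kL}\ge\gamma_k$, because
$2^{(k-1)^2}+k2^{k(k-1)}\le2^{k^2}$.
\end{proof}

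\section{One column per party: Proof of Theorem \ref{t-control}}
\label{s-control}

Quasirandomness enters through the next lemma. It is a form of the case $t=2$ of
Theorem \ref{t-DV}, and we include a proof for completeness. Define an operator
$T$ on functions on $G^2$ by
\[
(T\psi)(a,b)=\E_y\,\psi(y,ayb).
\]
Its adjoint is given by $(T^*\Phi)(y,u)=\E_{a,b}[\Phi(a,b)\mid ayb=u]$. Thus
\begin{equation}\label{e-resample}
\|T^*\Phi\|^2=\E\,\Phi(a,b)\Phi(a',b')
\end{equation}
for real $\Phi$, where $a,y,b$ are uniform and $(a',b')$ is uniform subject to
$a'yb'=ayb$.

\begin{lemma}\label{l-T}
For every real function $\Phi$ on $G^2$, both $\|T\Phi\|^2$ and $\|T^*\Phi\|^2$
are at most $(\E\Phi)^2+\|\Phi\|^2/d^2$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{t-control} assuming Lemma \ref{l-T}]
We use induction on $k$. If $k=1$ then $f_1$ is a constant and both sides are
equal to it. Let $k\ge2$, write $\Lambda=\E[f_1\cdots f_k\mid\pi=e]$, and call
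the positions in $V$ \emph{marked}.

There are $k$ columns and $k-1\ge1$ marks. So some column with a mark is
followed, in cyclic order, by a column without one. Rotating the columns
preserves the condition $\pi=e$, so we may assume that these are columns $1$ and
$2$. Let $i$ be the largest index such that $v_i$ lies in column $1$, and let
$I$ be the set of consecutive positions
\[
(i,1),\ (i+1,1),\dots,(k,1),\ (1,2),\dots,(i-1,2),\ (i,2).
\]
Then $v_i$ is the only marked position in $I$. Write the product of the entries
in $I$ as $ayb$, where $a=x_{i1}$ and $b=x_{i2}$. Since $i\ge2$, the entry
$x_{12}$ is one of the factors of $y$.

Let $x$ be uniform subject to $\pi(x)=e$. Obtain $\tilde x$ from $x$ by
replacing $(a,b)$ with a uniform pair $(a',b')$ such that $a'yb'=ayb$. Once the
other entries are given, $x$ and $\tilde x$ are independent uniform solutions of
$\pi=e$, and the value of $f_i$ is determined. By the Cauchy--Schwarz
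inequality,
\[
\Lambda^2\le\E\prod_{l\ne i}f_l(x)f_l(\tilde x).
\]

Let $\omega$ consist of $a'$, $b'$, and the entries of $x$ in $I\cup R_i$. These
entries of $x$ are uniform and independent, because $(1,1)\notin I\cup R_i$. The
remaining positions, taken in their original order, form a $(k-1)\times(k-1)$
matrix. Its first column is
\[
(1,1),\dots,(i-1,1),\ (i+1,2),\dots,(k,2),
\]
and its other columns are columns $3,\dots,k$ with row $i$ deleted. It contains
$V':=V\setminus\{v_i\}$.

Given $\omega$, this smaller matrix is uniform subject to the equation $\pi=e$
with constants inserted. For $l\ne i$, the product
$f_l^\omega:=f_l(x)f_l(\tilde x)$ is a bounded function of it that ignores what
is left of $R_l$. So after absorbing constants we can apply the inductive
hypothesis for each $\omega$. By the convexity of $s\mapsto s^{2^{k-2}}$,
\begin{equation}\label{e-induct}
\Lambda^{2^{k-1}}\le\E_\omega B_{V'}(f_1^\omega)+(k-2)/d^2.
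\end{equation}

The box average on the right is taken over all values of the smaller matrix,
with no equation imposed. Therefore
\[
\E_\omega B_{V'}(f_1^\omega)=\E\,\Phi(a,b)\Phi(a',b'),
\qquad\text{where }\Phi(a,b)=\prod_{S\subseteq V'}f_1(x^S).
\]
Here $x$ and $x'$ are uniform in $G^{k\times k}$, and the notation suppresses
the dependence of $\Phi$ on the entries other than $a$ and $b$. The point is
that $\Phi$ does not depend on $x_{12}$, because $f_1$ ignores the first row.
Fix $x'$ and all entries of $x$ except $a$, $b$, and $x_{12}$. Then $\Phi$ is a
fixed bounded function on $G^2$, while $a,y,b$ are still uniform and
independent. Applying \eqref{e-resample} and Lemma \ref{l-T}, and then averaging
over the entries that we fixed, we get
\[
\E_\omega B_{V'}(f_1^\omega)\le\E(\E_{a,b}\Phi)^2+1/d^2
\le\E(\E_a\Phi)^2+1/d^2=B_V(f_1)+1/d^2.
\]
The last equality holds because $a$ is the entry in position $v_i$. Substituting
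this into \eqref{e-induct} completes the induction.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l-T}]
The formula $(\tau(h,h')\Phi)(a,b)=\Phi(ah,h'^{-1}b)$ defines a unitary
representation of $G\times G$, whose invariant vectors are the constants. In
\eqref{e-resample} we may take $(a',b')=(ah,y^{-1}h^{-1}yb)$ with $h$ uniform.
Hence $\|T^*\Phi\|^2=\langle A\Phi,\Phi\rangle$, where
$A=\E_{h,y}\tau(h,y^{-1}hy)$.

The distribution of $(h,y^{-1}hy)$ is invariant under conjugation in
$G\times G$. By Schur's lemma, $A$ acts on an irreducible component
$\rho\otimes\sigma$ as the scalar
\[
\frac{\E_h\chi_\rho(h)\chi_\sigma(h)}{\dim\rho\cdot\dim\sigma}.
\]
By orthogonality of characters this is $1/(\dim\rho)^2$ if $\sigma$ is dual to
$\rho$, and $0$ otherwise. So $T^*$ has norm at most $1/d$ on functions of mean
zero. Both $T$ and $T^*$ fix the constants, and hence both preserve the space of
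functions of mean zero, on which they have the same norm. The lemma follows.
\end{proof}

\section{Quadratically many columns: Proof of Theorem \ref{t-main}(2)}
\label{s-quadratic}

The exponent $\gamma_k$ is small because Claim \ref{c-step} is used so many
times. If we spend $k-1$ columns on a party instead of one, then we can remove
that party in a single step. Spending $r$ times as many raises the error to the
$r$th power. To state this precisely, let
\[
\eta=(2/d)^{1/4},\qquad\beta_0=0,\qquad\beta_m=(2^m-1)\eta^{1/m}\quad(m\ge1).
\]

\begin{lemma}\label{l-recursion}
Let $k\ge2$ and $m=k-1$. For all $r,t\ge1$,
\[
\delta(k,t+rm)^2\le4\,\delta(k-1,t)+2\beta_m^{\,r/2^m}.
\]
\end{lemma}

\begin{proof}[Proof of Theorem \ref{t-main}(2) assuming Lemma \ref{l-recursion}]
Let $r=\lfloor(t-1)/\binom k2\rfloor$. Then $r\ge1$ and
$t\le(r+1)\binom k2\le rk^2$. Let $\beta=d^{-1/(8k)}$. Since $d\ge2^{8k^2}$, for
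$m<k$ we have $\beta_m\le2^kd^{-1/(4k)}\le\beta$.

Put $\Delta_j=\delta(j,r\binom j2+1)$. Then $\Delta_1=0$, and by Lemma
\ref{l-recursion} we have $\Delta_j^2\le4\Delta_{j-1}+2\beta^{r/2^{j-1}}$ for
$2\le j\le k$. By induction $\Delta_j\le5\beta^{r/2^j}$. Hence
$\delta(k,t)\le\Delta_k\le5d^{-t/(8k^32^k)}$.
\end{proof}

Lemma \ref{l-recursion} rests on an estimate for box averages of bounded
functions. Call a function on $G^r$ \emph{balanced} if its average over any one
coordinate is identically zero. For $r=0$ this is no condition, and we take
$0^0=1$.

\begin{lemma}\label{l-cube}
Let $m,r\ge0$ and $H=G^r$. For each $\e\in\zo^m$ let $\phi_\e$ be a bounded
function on $H^m\times H$. Suppose that $\phi_{0\cdots0}(y,\cdot)$ is balanced
for every $y$. Choose $a_0,\dots,a_m$ and $y_1^0,y_1^1,\dots,y_m^0,y_m^1$
uniformly and independently from $H$, and put
\[
y^\e=(y_1^{\e_1},\dots,y_m^{\e_m}),\qquad
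u^\e=a_0y_1^{\e_1}a_1\cdots y_m^{\e_m}a_m.
\]
Then $|\E\prod_\e\phi_\e(y^\e,u^\e)|\le\beta_m^r$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{l-recursion} assuming Lemma \ref{l-cube}]
Let $f_1\cdots f_k$ attain $\delta(k,t+rm)$, and put $F=f_2\cdots f_k$. Cut the
word $\pi$ just after position $(1,rm+1)$. Among the entries before the cut,
write $a$ for those in the first row and $y$ for the others. Write $z$ for the
entries after the cut. Thus $\pi(x)=U(a,y)W(z)$. For $u\in G$ define
\[
\theta_{y,z}(u)=\E_a[F(a,y,z)\mid U(a,y)=u]-\E_aF(a,y,z).
\]
For each $y$ the element $U(a,y)$ is uniform, so $\theta_{y,z}$ has mean zero.
Also $|\theta_{y,z}|\le2$. Since $f_1$ ignores $a$, we have
$\E(\nu-1)f_1F=\E_{y,z}f_1\,\theta_{y,z}(W(z)^{-1})$. Consequently
\[
\delta(k,t+rm)^2\le\E_{y,z}\theta_{y,z}(W(z)^{-1})^2
=\E_{y,u}\E_z[\theta_{y,z}(u)^2\mid W(z)=u^{-1}].
\]

Fix $y$ and $u$. Then $\theta_{y,z}(u)^2$ is a signed sum of four averages of
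products $F(a,y,z)F(a',y,z)$, and in each of them the distribution of $(a,a')$
does not depend on $z$. Once the entries of $z$ in the first row are fixed, such
a product is a cylinder function of the remaining $(k-1)\times t$ matrix. So,
absorbing constants, we can drop the condition on $W(z)$ at a total cost of
$4\delta(k-1,t)$. It remains to prove that
\[
\E_{y,z,u}\theta_{y,z}(u)^2=\E_{a,y,z}\,\theta_{y,z}(U(a,y))F(a,y,z)
\]
is at most $2\beta_m^{r/2^m}$.

Fix $z$. For $i\in[m]$ and $l\in[r]$, fix all entries of $y$ in column
$(l-1)m+i$ except the one in row $i+1$. Let $y_{i,l}$ be the product of the
entries of that column in rows $2,\dots,k$. This is a bijective function of the
free entry, so we use it as the variable. Put
$y_i=(y_{i,1},\dots,y_{i,r})\in H$, and note that $f_{i+1}$ ignores $y_i$.

Next, generate $a$ from uniform elements $a_0,\dots,a_m\in H$ as follows. Its
first entry is $a_{0,1}$ and its last is $a_{m,r}$. The entry between $y_{i,l}$
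and $y_{i+1,l}$ is $a_{i,l}$, and the entry between $y_{m,l}$ and $y_{1,l+1}$ is
$a_{m,l}a_{0,l+1}$. Then $a$ is uniform, and $U(a,y)=u_1\cdots u_r$, where
\[
(u_1,\dots,u_r)=a_0y_1a_1\cdots y_ma_m\in H.
\]
The function $\phi(y,(u_1,\dots,u_r))=\frac12\theta_{y,z}(u_1\cdots u_r)$ is
bounded, and it is balanced for every $y$. Apply Lemma \ref{l-box} in the
coordinates $y_1,\dots,y_m$, and then Lemma \ref{l-cube} with every $\phi_\e$
equal to $\phi$. This gives $|\E\phi F|^{2^m}\le\beta_m^r$. Averaging over the
entries that we fixed finishes the proof.
\end{proof}

To prove Lemma \ref{l-cube} we multiply the functions together in pairs. The
product of a pair need not be balanced, but the next lemma shows that it nearly
is.

\begin{lemma}\label{l-means}
Let $\phi$ and $\phi'$ be bounded functions on $G^n\times G^n$, and suppose that
$\phi(y,\cdot)$ is balanced for every $y$. Then, with all variables ranging over
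$G^n$,
\[
\E_{a,y,y'}\big(\E_v\,\phi(y,ayv)\phi'(y',ay'v)\big)^2\le\eta^{2n}.
\]
\end{lemma}

\begin{proof}
We first record a version of the convolution inequality of \cite{Gowers08,BNP}.
If $f$ and $f'$ are bounded functions on $G^s$ and $f$ is balanced, then
\begin{equation}\label{e-conv}
\E_w(\E_uf(u)f'(uw))^2\le d^{-s}.
\end{equation}
Indeed, write $\hat f(\rho)=\E_uf(u)\rho(u)$ for an irreducible representation
$\rho=\rho_1\otimes\dots\otimes\rho_s$ of $G^s$. By Parseval's identity, the
left-hand side equals
$\sum_\rho\dim\rho\,\|\hat f(\rho)^*\hat{f'}(\rho)\|_{HS}^2$, which is at most
$\max_\rho\|\hat f(\rho)\|_{HS}^2$. As $f$ is balanced, $\hat f(\rho)=0$ unless
every $\rho_l$ is non-trivial. In that case
$\|\hat f(\rho)\|_{HS}^2\le1/\dim\rho\le d^{-s}$, again by Parseval's identity.

Now let $\psi_w(y,u)=\phi(y,u)\phi(y,uw)$, and define $\psi'_w$ from $\phi'$ in
the same way. Expand the square in the statement, calling the two copies of the
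inner variable $v$ and $vw$. The result is
\[
\E_{w,a,v}\big[\E_y\psi_w(y,ayv)\big]\big[\E_{y'}\psi'_w(y',ay'v)\big]
\le\big(\E_w\|T^{\otimes n}\psi_w\|^2\big)^{1/2}.
\]
Lemma \ref{l-T} says that $T^*T\le\E+d^{-2}\,\mathrm{Id}$ as positive
semidefinite operators, where $\E$ is the projection onto the constants. Taking
tensor powers,
\[
\|T^{\otimes n}\psi_w\|^2\le\sum_{S\subseteq[n]}d^{-2(n-|S|)}\,
\|\E_{y_S,u_S}\psi_w\|^2,
\]
where $y_S$ and $u_S$ denote the coordinates in $S$. We have
$\|\E_{y_S,u_S}\psi_w\|\le\|\E_{u_S}\psi_w\|$. If we fix $y$ and the coordinates
of $u$ and $w$ outside $S$, then \eqref{e-conv} applies, and so
$\E_w\|\E_{u_S}\psi_w\|^2\le d^{-|S|}$. Therefore
$\E_w\|T^{\otimes n}\psi_w\|^2\le(d^{-1}+d^{-2})^n\le\eta^{4n}$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l-cube}]
We use induction on $m$, for all $r$ at once. The case $m=0$ holds because a
balanced function has mean zero when $r\ge1$. Let $m\ge1$. Given $a_0$, $y_1^0$,
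and $y_1^1$, define for each $\e\in\zo^{m-1}$ a bounded function on
$H^{m-1}\times H$ by
\[
\psi_\e(y,v)=\phi_{0\e}\big((y_1^0,y),a_0y_1^0v\big)\,
\phi_{1\e}\big((y_1^1,y),a_0y_1^1v\big).
\]
The average to be bounded is $\E\prod_\e\psi_\e(y^\e,v^\e)$, where now $y^\e$
and $v^\e$ are formed as in the statement from $a_1,\dots,a_m$ and
$y_2^0,y_2^1,\dots,y_m^0,y_m^1$.

Write $\psi$ for $\psi_{0\cdots0}$, and let $P_l$ average over the $l$th
coordinate of $v$. Then
\[
\psi=\sum_{J\subseteq[r]}\psi^J,\qquad\text{where }
\psi^J=\prod_{l\in J}P_l\prod_{l\notin J}(\mathrm{Id}-P_l)\,\psi.
\]
Let $\Lambda_J$ be the average obtained by replacing $\psi$ with $\psi^J$ and
leaving the other $\psi_\e$ as they are. We bound it in two ways.

First, fix $a_0,y_1^0,y_1^1$, and the coordinates in $J$ of all the other
variables. The function $2^{-(r-|J|)}\psi^J$ is bounded, and it is balanced in
the remaining $r-|J|$ coordinates of $v$. By the inductive hypothesis,
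\begin{equation}\label{e-first}
|\Lambda_J|\le(2\beta_{m-1})^{r-|J|}.
\end{equation}

Second, $v^{0\cdots0}$ is uniform and independent of $a_0$ and all the $y_i^0$
and $y_i^1$. Since the $P_l$ are commuting orthogonal projections,
\begin{equation}\label{e-second}
|\Lambda_J|\le\E|\psi^J|\le\Big(\E\big(\textstyle\prod_{l\in J}P_l\psi\big)^2\Big)^{1/2}
\le\eta^{|J|}.
\end{equation}
For the last inequality fix $y$, and the coordinates outside $J$ of
$a_0,y_1^0,y_1^1$, and $v$, and apply Lemma \ref{l-means} with $n=|J|$.

If $m=1$, then by \eqref{e-first} only $J=[r]$ contributes, and \eqref{e-second}
gives the bound $\eta^r=\beta_1^r$. If $m\ge2$, take the geometric mean of
\eqref{e-first} and \eqref{e-second} with weights $1-1/m$ and $1/m$. Summing
over $J$,
\[
\sum_J|\Lambda_J|\le\big((2\beta_{m-1})^{1-1/m}+\eta^{1/m}\big)^r
\le\big((2^m-2)\eta^{1/m}+\eta^{1/m}\big)^r=\beta_m^r.\qedhere
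\]
\end{proof}

\section{Long products: Proof of Theorem \ref{t-main}(3)}\label{s-long}

Let $\Gamma=G^{\zo^k}$. For a non-empty set $S\subseteq[k]$, let $\Gamma_S$ be
the subgroup of those $(g_\e)_{\e\in\zo^k}$ for which $g_\e$ depends only on the
bits of $\e$ in $S$. Define an orthogonal projection on functions on $\Gamma$ by
\[
(P_Sf)(g)=\E_{h\in\Gamma_S}f(gh),
\]
and in this section write $P_i$ for $P_{\{i\}}$. The range of $P_S$ shrinks as
$S$ grows, and $P_{[k]}$ projects onto the constants.

\begin{lemma}\label{l-gap}
Let $d\ge2$, and let $\lambda$ be as in Theorem \ref{t-main}(3). On functions of
mean zero, the operator $M=P_1P_2\cdots P_k$ has norm at most $\lambda$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{t-main}(3) assuming Lemma \ref{l-gap}]
Define $\sigma$ on $G$ by $\sigma(e)=|G|-1$ and $\sigma(g)=-1$ otherwise, so that
$\nu-1=\sigma\circ\pi$. The function $f(g)=\prod_\e\sigma(g_\e)$ on $\Gamma$ has
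mean zero, and $\|f\|^2\le|\Gamma|$. Take two independent copies of each row, and
let $x^\e$ be the matrix that uses copy $\e_i$ of row $i$. Lemma \ref{l-box},
with the rows as coordinates, gives
\[
\delta(k,t)^{2^k}\le\E f\big((\pi(x^\e))_\e\big).
\]
The element $(\pi(x^\e))_\e$ of $\Gamma$ is a product of $kt$ independent
factors, and the factor from position $(i,j)$ is uniform in $\Gamma_{\{i\}}$. So
the right-hand side is the value of $M^tf$ at the identity. This is at most
$|\Gamma|^{1/2}\|M^tf\|\le|\Gamma|\lambda^t=|G|^{2^k}\lambda^t$.
\end{proof}

Lemma \ref{l-gap} will follow from the fact that the projections almost commute.

\begin{lemma}\label{l-angle}
If $S$ and $S'$ are disjoint and non-empty, then
$\|P_SP_{S'}-P_{S\cup S'}\|\le1/d$.
\end{lemma}

\begin{proof}
View $\Gamma_{S\cup S'}$ as the group of arrays over $G$ with rows indexed by
$\zo^S$ and columns indexed by $\zo^{S'}$. Then $\Gamma_S$ consists of the arrays
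with constant rows, and $\Gamma_{S'}$ of those with constant columns. It is
enough to prove the bound in each irreducible representation of
$\Gamma_{S\cup S'}$. In the trivial one the operator is zero. Any other is a
tensor product with one factor for each cell, and in some cell the factor is a
non-trivial irreducible representation $Y$ of $G$. In such a representation
$P_{S\cup S'}=0$.

Consider three commuting copies of $G$. The second is the copy in that cell, and
the first and third are the diagonal copies in the rest of its row and the rest
of its column. Let $P$ average over the elements $(h,h,e)$ of this $G^3$, and let
$P'$ average over the elements $(e,h,h)$. These lie in $\Gamma_S$ and
$\Gamma_{S'}$, respectively. Hence $P_SP_{S'}=P_SPP'P_{S'}$, and it suffices to
bound $\|PP'\|$ on each irreducible component $X\otimes Y\otimes X'$ for $G^3$.

By Schur's lemma $PP'=0$ unless both $X$ and $X'$ are isomorphic to $Y^*$. In
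that case let $w_1,\dots,w_n$ be an orthonormal basis of $Y$, with dual basis
$w_1^*,\dots,w_n^*$. Unit vectors in the ranges of $P$ and $P'$ have the forms
\[
n^{-1/2}\sum_jw_j^*\otimes w_j\otimes\xi\qquad\text{and}\qquad
n^{-1/2}\sum_j\xi'\otimes w_j\otimes w_j^*,
\]
where $\xi$ and $\xi'$ are unit vectors in $Y^*$. Their inner product is
$\langle\xi,\xi'\rangle/n$. So $\|PP'\|\le1/n\le1/d$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l-gap}]
We may work with $M^*=P_k\cdots P_1$. Let $f$ have mean zero.

For the first bound, write $P_1f$ as the sum of the orthogonal functions
$f_j=(P_{[j]}-P_{[j+1]})f$, for $1\le j<k$. Each $f_j$ is fixed by $P_{[j]}$, and
hence by $P_1,\dots,P_j$, while $P_{[j+1]}f_j=0$. By Lemma \ref{l-angle},
\[
\|M^*f_j\|\le\|P_{j+1}f_j\|=\|(P_{j+1}P_{[j]}-P_{[j+1]})f_j\|\le\|f_j\|/d.
\]
Summing over $j$ and using the Cauchy--Schwarz inequality, we get
$\|M^*f\|\le\sqrt{k-1}\,\|f\|/d$.

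For the second bound, recall that $\|P+P'\|\le1+\|PP'\|$ for any two orthogonal
projections. Applying this on the kernel of $P_{S\cup S'}$, and using Lemma
\ref{l-angle} with $d\ge2$, we find that
\[
\mathrm{Id}-P_{S\cup S'}\le2(\mathrm{Id}-P_S)+2(\mathrm{Id}-P_{S'})
\]
for disjoint non-empty $S$ and $S'$. The set $[k]$ is split into singletons by
$\lceil\log_2k\rceil$ rounds of halving, so
\[
\|f\|^2\le2k\sum_j\|f-P_jf\|^2.
\]
Now let $g_0=f$ and $g_j=P_jg_{j-1}$, and put
$\Delta=\|f\|^2-\|g_k\|^2=\sum_j\|g_j-g_{j-1}\|^2$. Since $g_j$ lies in the range
of $P_j$, we have $\|f-P_jf\|^2\le\|f-g_j\|^2\le k\Delta$. It follows that
$\|f\|^2\le2k^3\Delta$. Thus $\|M^*f\|^2\le(1-1/(2k^3))\|f\|^2$, and so
$\|M^*f\|\le(1-1/(4k^3))\|f\|$.
\end{proof}

\section{Communication complexity lower bound}\label{s-cc}

\begin{proof}[Proof of Theorem \ref{t-cc}]
By averaging over its random coins we may assume that the protocol is
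deterministic. The inputs it accepts then form a disjoint union of at most $2^c$
cylinder intersections \cite{BNS}. Hence $|p_g-p_h|\le2\cdot2^c\,\delta(k,t)$,
and it is enough to prove that
\begin{equation}\label{e-goal}
\delta(k,t)\le5|G|^{-t/K}.
\end{equation}
The character table of $\SL$ \cite[\S38]{Dornhoff} shows that
$d\ge\max\{2,(q-1)/2\}$ for $q\ge4$. Therefore $|G|\le(2d+1)^3\le d^7$. Write
$s=t/2^k$ and $\ell=\ln|G|$. We take the three parts in reverse order.

\emph{Part (3).} If $d\ge k$ then $\lambda\le d^{-1/2}\le|G|^{-1/14}$. So by
Theorem \ref{t-main}(3),
\begin{equation}\label{e-long}
\delta(k,t)\le|G|^{1-s/14}\le|G|^{-s/28}\qquad\text{if }d\ge k\text{ and }s\ge28.
\end{equation}
The assumption $q>2k$ implies that $d\ge k$.

\emph{Part (2).} If $d\ge2^{8k^2}$ then \eqref{e-goal} follows from Theorem
\ref{t-main}(2). Otherwise $\ell\le40k^2$. We may assume that $s\ell\ge400k^4$,
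since if not, the right-hand side of \eqref{e-goal} is at least
$5\exp(-1/2)>2$. Hence $s\ge10k^2\ge28$, and if $d\ge k$ we are done by
\eqref{e-long}.

The remaining case is $d<k$. Then $\ell\le7\ln k$, so $\ell\le7k$ and
$\ell^2\le49k$. Thus $s\ge400k^4/\ell\ge8k^3\ell$, and Theorem \ref{t-main}(3)
gives
\[
\delta(k,t)\le\exp\big(\ell-s/(4k^3)\big)\le\exp\big(-s/(8k^3)\big)
\le|G|^{-s/(56k^4)}.
\]

\emph{Part (1).} If $t>\binom k2$ we can use part (2), because
$800k^42^k\le7k^2/\gamma_k$. If $k\le t\le\binom k2$, then by Theorem
\ref{t-main}(1) we have
$\delta(k,t)\le4|G|^{-\gamma_k/7}\le4|G|^{-t\gamma_k/(7k^2)}$.
\end{proof}

\end{document}
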